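\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Isometric rigidity of $\W_1(X)$ and $\W_p(\bG)$]{Isometric rigidity of $\W_1(X)$ over metric spaces and of $\W_p(\bG)$ over Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

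\begin{document}
\begin{abstract}
We determine all complete separable metric spaces $X$ whose $1$-Wasserstein space is isometrically rigid: every isometry of $\W_1(X)$ is the push-forward by an isometry of $X$, unless $X$ is a compact interval. Moreover, $\W_1(X)$ always determines $X$. With the help of this theorem we settle the rigidity problem over Carnot groups for every exponent $1\le p<\infty$ and every homogeneous norm. The space $\W_p(\bG)$ fails to be rigid precisely when $p=2$ and $\bG$ splits off a Euclidean line.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction: motivation and main results}

The symmetries of a space of measures show how much of the geometry of the underlying space it remembers. An isometry $\psi$ of a complete separable metric space $X$ acts on the $p$-Wasserstein space $\W_p(X)$ by the push-forward $\psi_\#$, and $\W_p(X)$ is called \emph{isometrically rigid} if it has no other isometries. Rigidity can fail. Kloeckner \cite{K} found additional isometries of $\W_2(\R^n)$, and Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS} extended his construction to spaces with a Hilbert factor. Geh\'er, Titkos and Virosztek \cite{GTV1} showed that inverting distribution functions defines an isometry of $\W_1([0,1])$ which splits Dirac masses.

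For $p=1$, rigidity has been established under various restrictions on the geodesics of $X$. It holds for the line \cite{GTV1}, for Hilbert spaces and spaces with strict triangle inequality \cite{GTV2}, for graphs \cite{KT}, and for the plane with the maximum norm \cite{BKTV}. Our starting point is the theorem of Balogh, Titkos and Virosztek \cite{BTV} that $\W_1(\bG)$ is rigid if $\bG$ is a Carnot group with a horizontally strictly convex norm. Their argument needs many pairs of points with no point between them, so it does not reach geodesic distances such as the Carnot--Carath\'eodory distance. Our first result removes both the assumption on the norm and the group structure. By an \emph{interval} we mean a metric space isometric to $[0,L]$ for some $0<L<\infty$.

\begin{theorem}\label{T1}
Let $X$ and $Y$ be complete separable metric spaces, at least one of which is not an interval. Then every isometry $\Phi:\W_1(X)\to\W_1(Y)$ equals $\psi_\#$ for an isometry $\psi:X\to Y$.

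Consequently, for all complete separable $X$ and $Y$, the space $\W_1(X)$ is isometrically rigid if and only if $X$ is not an interval, and $\W_1(X)$ is isometric to $\W_1(Y)$ if and only if $X$ is isometric to $Y$.
\end{theorem}

The last assertion answers, for $p=1$, the recovery question discussed in \cite{BSTVg,S}. The theorem contradicts a flexibility statement in the preprint \cite{BSTVf}; Remark \ref{R} shows that the map constructed there is not an isometry.

For $p>1$, the Carnot groups treated so far include the Heisenberg group with the Kor\'anyi norm \cite{BTVh}, Euclidean spaces \cite{K,GTV2}, the plane with the maximum norm \cite{BKTV}, and $\R^n$ with sufficiently smooth norms \cite{BSTVs}. In the Riemannian setting, Lenze \cite{L} proved that $\W_2(M)$ is rigid exactly when $M$ has no Euclidean de Rham factor. We say that a metric space \emph{splits off a line} if it is isometric to $\R\times X$ with the distance $(|t-t'|^2+\varrho(x,x')^2)^{1/2}$, for some metric space $(X,\varrho)$, possibly a point.

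\begin{theorem}\label{T2}
Let $\bG$ be a Carnot group with the distance induced by an arbitrary homogeneous norm, and let $1\le p<\infty$. Then $\W_p(\bG)$ is isometrically rigid unless $p=2$ and $\bG$ splits off a line. In the latter case it is not rigid.
\end{theorem}

This covers all sub-Riemannian and sub-Finsler Carnot groups and, in step one, all finite-dimensional normed spaces. For $p>1$ we do not obtain a classification over arbitrary metric spaces.

Section 2 collects the background. Theorem \ref{T1} is proved in Section 3. As in the Mazur--Ulam theorem, the aim is to recover affine structure from the metric, but we look for parallelograms instead of midpoints. Theorem \ref{T2} is proved in Section 4, where Theorem \ref{T1} is applied to certain subsets of $\bG$.

\section{Preliminaries on Wasserstein spaces and Carnot groups}

Throughout, $(X,\varrho)$ is nonempty, complete and separable, and isometries are surjective. The space $\W_p(X)$ consists of the Borel probability measures with finite $p$th moment, and $d_p(\mu,\nu)^p$ is the least value of $\int\varrho^p\dd\Pi$ over couplings $\Pi$ of $\mu$ and $\nu$. This space is complete, and finitely supported measures are dense in it. The function $d_p^p$ is convex in each variable, and $d_p(\delta_x,\cdot)^p$ is affine. See \cite{V} for these facts. For closed $Z\subseteq X$ we regard $\W_p(Z)$ as a subset of $\W_p(X)$.

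By Kantorovich--Rubinstein duality, $d_1(\mu,\nu)=\|\nu-\mu\|$, where $\|\sigma\|$ is the maximum of $\int f\dd\sigma$ over $1$-Lipschitz functions $f$. This is a norm on signed measures with total mass zero and finite first moment.

Points $x_0,\dots,x_k$ of a metric space are \emph{aligned} if $\sum_i\varrho(x_{i-1},x_i)=\varrho(x_0,x_k)$. The segment $[a,b]$ is the set of $x$ such that $a,x,b$ are aligned. Gluing optimal couplings gives the following fact.
\begin{itemize}
\item[(G)] If $\mu_0,\dots,\mu_k$ are aligned in $\W_1(X)$, there are almost surely aligned random points $U_0,\dots,U_k$ with these laws such that $(U_0,U_k)$ is an optimal coupling.
\end{itemize}
In particular, $[\delta_a,\delta_b]=\W_1([a,b])$. A pair of distinct points with $[a,b]=\{a,b\}$ is called a \emph{gap}. We use one implication of the key lemma of \cite{BTV}.

\begin{lemma}[{\cite[Lemma 3.1]{BTV}}]\label{gap}
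If $\{a,b\}$ is a gap, $\eta\ge0$ and $m>0$, then the segment between two measures $\eta+m\delta_a$ and $\eta+m\delta_b$ of $\W_1(X)$ consists of their convex combinations.
\end{lemma}

As a substitute for geodesics we use a construction that goes back to Menger.

\begin{definition}
A \emph{chain} from $a$ to $b$ is a compact set $C\ni a,b$ which $\varrho(a,\cdot)$ maps isometrically into $[0,\varrho(a,b)]$, and in which any two consecutive points form a gap of $X$.
\end{definition}

Such a chain lies in $[a,b]$, and its part between two of its points is again a chain.

\begin{lemma}\label{chain}
\begin{itemize}
\item[(i)] Any two points of $X$ are joined by a chain.
\item[(ii)] Given $\eps>0$, any two points of a chain $C$ are joined by finitely many steps in $C$, each of which joins consecutive points or has length at most $\eps$.
\item[(iii)] Let $\approx$ be a closed equivalence relation on $C$ for which consecutive points are equivalent. If all but finitely many points of $C$ are interior points of their classes, then there is only one class.
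\end{itemize}
\end{lemma}

\begin{proof}
(i) By Zorn's lemma there is a maximal set $C\ni a,b$ mapped isometrically into $[0,\varrho(a,b)]$ by $\varrho(a,\cdot)$. It is closed, hence compact by completeness. A point between two consecutive points could be added to $C$, so they form a gap.

(ii) Move to the farthest point within distance $\eps$ towards the target. If this makes no progress, move to the next point of $C$.

(iii) It suffices to treat non-consecutive points $u,u'$ with no exceptional point strictly between them. Any two points strictly between them are equivalent, by (ii) and a Lebesgue number argument. Each of $u,u'$ is a limit of such points or is consecutive to one.
\end{proof}

Let now $\bG$ be a Carnot group with neutral element $e$, Lie algebra $V_1\oplus\dots\oplus V_r$ and dilations $\Lambda_t$. Put $V=V_1$ and $\bG_k=\exp(V_k\oplus\dots\oplus V_r)$, with $\bG_k=\{e\}$ for $k>r$. Let $\pi:\bG\to V$ be the natural homomorphism with kernel $\bG_2$. A \emph{homogeneous norm} is a symmetric subadditive function $N$, positive off $e$, with $N(\Lambda_tx)=tN(x)$. It induces the distance $d(x,y)=N(x^{-1}y)$.

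We need the following standard facts \cite{LD,P}. All such distances are bi-Lipschitz equivalent and induce the manifold topology. The formula $|v|=N(\exp v)$ defines a norm on $V$, and the length distance of $d$ is the Carnot--Carath\'eodory distance $d_c$ of this norm. It is homogeneous, proper and geodesic, and $d_c(x,\bG_2)=|\pi x|$. Absolutely continuous curves are horizontal, so $\gamma(0)^{-1}\gamma(1)$ depends only on the curve $\pi\circ\gamma$.

Finally, we recall Lisini's superposition theorem \cite{Li}.
\begin{itemize}
\item[(S)] If $p>1$ and $(\mu_t)_{t\in[0,1]}$ is an $L$-Lipschitz curve in $\W_p(X)$, there is a random absolutely continuous curve $\gamma$ in $X$ such that $\gamma(t)$ has law $\mu_t$ and $\mathbb E\int_0^1|\dot\gamma|^p\dd t\le L^p$.
\end{itemize}

\section{Isometric rigidity of $\W_1(X)$: Proof of Theorem \ref{T1}}

Fix an isometry $\Phi:\W_1(X)\to\W_1(Y)$. Both base metrics are denoted by $\varrho$. An ordered pair of points of $X$ will be called a \emph{move}.

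\begin{definition}
The moves $(a,a')$ and $(b,b')$ \emph{commute} if
\begin{equation}\label{par}
\Phi(\xi)+\Phi(\omega)=\Phi(\mu)+\Phi(\nu)
\end{equation}
for all elements of $\W_1(X)$ of the form
\begin{equation}\label{four}
\begin{aligned}
\xi&=\eta+m\delta_a+n\delta_b,&\qquad \mu&=\eta+m\delta_{a'}+n\delta_b,\\
\nu&=\eta+m\delta_a+n\delta_{b'},& \omega&=\eta+m\delta_{a'}+n\delta_{b'},
\end{aligned}
\end{equation}
where $\eta\geq0$ and $m,n>0$.
\end{definition}

By continuity, it is enough to check \eqref{par} for finitely supported $\eta$. For fixed $(b,b')$, commutation is a closed equivalence relation between $a$ and $a'$. Throughout we write
$$s=m\varrho(a,a')=d_1(\xi,\mu)=d_1(\nu,\omega),\qquad t=n\varrho(b,b')=d_1(\xi,\nu)=d_1(\mu,\omega),$$
and $\rho*\rho'=\Phi^{-1}\big(\tfrac12\Phi(\rho)+\tfrac12\Phi(\rho')\big)$. Then \eqref{par} says that $\xi*\omega=\mu*\nu$. Since $d_1$ comes from a norm, $d_1(\rho*\rho',\rho*\rho'')=\frac12d_1(\rho',\rho'')$.

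\begin{lemma}\label{rect}
Suppose that $A=[a,a']$ and $B=[b,b']$ are disjoint and that
\begin{equation}\label{strict}
\varrho(a,a')+\varrho(b,b')<\varrho(a,b')+\varrho(b,a').
\end{equation}
Then $(a,a')$ and $(b,b')$ commute.
\end{lemma}

\begin{proof}
We may assume that $a\ne a'$, $b\ne b'$ and that $\eta$ is finitely supported. By \eqref{strict}, $d_1(\xi,\omega)=s+t$. Choose a $1$-Lipschitz $f$ with $\int f\dd(\omega-\xi)=s+t$. Then $f(a')-f(a)=\varrho(a,a')$ and $f(b')-f(b)=\varrho(b,b')$.

Regard the off-diagonal part of any optimal coupling of $\xi$ and $\omega$ as a flow on a finite directed graph. Along each edge $f$ increases by the length of the edge. So the flow is acyclic, and it decomposes into aligned paths from $\{a,b\}$ to $\{a',b'\}$. By mass balance, a path from $a$ to $b'$ forces a path from $b$ to $a'$. In that case both sides of \eqref{strict} would equal $f(a')+f(b')-f(a)-f(b)$. Hence every edge $(u,v)$ satisfies $[u,v]\subseteq A$ or $[u,v]\subseteq B$.

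Let $\xi,\rho,\rho',\omega$ be aligned, and take $U_0,\dots,U_3$ from (G). Almost surely these points all coincide, or all lie in $A$, or all lie in $B$. Moreover $f(U_i)-f(U_{i-1})=\varrho(U_{i-1},U_i)$. Thus $\rho$ agrees with $\xi$ outside $A\cup B$, and the quantities
$$h_A(\rho)=\int_Af\dd(\rho-\xi),\qquad h_B(\rho)=\int_Bf\dd(\rho-\xi)$$
are nonnegative with sum $d_1(\xi,\rho)$. Furthermore,
$$h_A(\rho')-h_A(\rho)=\mathbb E\big[\varrho(U_1,U_2)\mathbf 1_{\{U_1\in A\}}\big]\ge0,$$
with equality only if $\rho|_A=\rho'|_A$. The same holds for $B$.

Put $\mu_1=\xi*\mu$ and $\nu_1=\xi*\nu$. Since $\xi,\mu_1,\mu,\omega$ are aligned and $h_B(\mu)=0$, we get $h_A(\mu_1)=s/2$. Similarly, $h_B(\nu_1)=t/2$. Let $\zeta$ be either $\xi*\omega$ or $\mu*\nu$. In both cases
$$d_1(\mu_1,\zeta)=t/2,\qquad d_1(\nu_1,\zeta)=s/2,\qquad d_1(\zeta,\omega)\le(s+t)/2.$$
So $\xi,\mu_1,\zeta,\omega$ and $\xi,\nu_1,\zeta,\omega$ are both aligned. It follows that $h_A(\zeta)\ge s/2$ and $h_B(\zeta)\ge t/2$, while the sum of these numbers is $(s+t)/2$. Hence $\zeta$ equals $\mu_1$ on $A$, $\nu_1$ on $B$, and $\xi$ elsewhere. This determines $\zeta$, so $\xi*\omega=\mu*\nu$.
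\end{proof}

In particular, the lemma gives the following.
\begin{itemize}
\item[(B)] If the centres of two closed balls of radius $R>0$ are at least $10R$ apart, then every move in the first ball commutes with every move in the second.
\end{itemize}

\begin{lemma}\label{comm}
If the chains $C$ and $C'$ have finite intersection, then every move in $C$ commutes with every move in $C'$.
\end{lemma}

\begin{proof}
First we show that any two gaps $(a,a')$, $(b,b')$ commute. In the notation of \eqref{four}, Lemma \ref{gap} gives $\xi*\nu=\frac12(\xi+\nu)$ and $\mu*\omega=\frac12(\mu+\omega)$. These two measures differ by $m(\delta_{a'}-\delta_a)$, so they are at distance $s$ and have a unique metric midpoint. Both $\xi*\omega$ and $\mu*\nu$ are at distance $s/2$ from each of them, and therefore coincide.

Next, a gap $(b,b')$ commutes with every move. Indeed, if $z\notin\{b,b'\}$, then $\varrho(b,b')<\varrho(b,z)+\varrho(z,b')$. So Lemma \ref{rect} applies to $(z,z')$ and $(b,b')$ for all $z'$ near $z$. Now use Lemma \ref{chain}(i) and (iii).

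Finally, let $b,b'\in C'$ and $z\in C\setminus C'$, and put $R=\varrho(z,C')/10$. Split $(b,b')$ into steps in $C'$ that are gaps or have length at most $R$. If $\varrho(z,z')\le R$, then $(z,z')$ commutes with each step, by (B) or by the preceding paragraph. Hence it commutes with $(b,b')$. Lemma \ref{chain}(iii), applied to $C$, completes the proof.
\end{proof}

If $w$ lies outside a chain $C$ and $z$ is a point of $C$ nearest to $w$, then a chain from $z$ to $w$ meets $C$ only at $z$. Consequently,
\begin{equation}\label{near}
(z,w)\text{ commutes with every move in }C.
\end{equation}

\begin{lemma}\label{dirac}
If $X$ is not an interval, then $\xi=\Phi^{-1}(\delta_y)$ is a Dirac mass for every $y\in Y$.
\end{lemma}

\begin{proof}
We begin with the observation that
\begin{equation}\label{rev}
\sigma\ne0,\quad \xi\pm\sigma\in\W_1(X)\quad\Longrightarrow\quad\Phi(\xi+\sigma)(\{y\})=0.
\end{equation}
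To see this, put $\nu_\pm=\Phi(\xi\pm\sigma)$, $L=\|\sigma\|$ and $\theta=\nu_+(\{y\})$. The probability measure $\zeta=\nu_++\theta(\nu_--\delta_y)$ satisfies
$$d_1(\zeta,\delta_y)=(1+\theta)L,\qquad d_1(\zeta,\nu_+)=\theta L,\qquad d_1(\zeta,\nu_-)\le(2-\theta)L.$$
Since $d_1(\Phi^{-1}(\zeta),\cdot)$ is convex, the first number is at most the average of the other two. Thus $\theta=0$.

Suppose that $\xi$ has a nonzero non-atomic part. Choose two balls as in (B), centred at points of the support of this part. There are distinct nonnegative measures $\alpha,\alpha'\le\xi$ of equal mass on the first ball, and likewise $\beta,\beta'\le\xi$ on the second. Put $\sigma=\alpha'-\alpha$ and $\tau=\beta'-\beta$. Then
$$\Phi(\xi+\sigma+\tau)=\Phi(\xi+\sigma)+\Phi(\xi+\tau)-\delta_y.$$
Indeed, the parallelogram identity for the four measures $\eta+\alpha^{(\prime)}+\beta^{(\prime)}$ follows from (B) by telescoping when $\alpha,\alpha',\beta,\beta'$ are finitely supported, and by approximation in general. By \eqref{rev}, the right-hand side gives mass $-1$ to $y$, which is impossible.

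Suppose now that $\xi$ has two atoms $a\ne b$, and let $C$ be a chain from $a$ to $b$. As $X$ is not an interval, either $C$ has two consecutive points, or $C\ne X$. By Lemma \ref{comm} or \eqref{near}, there are $z\in C$ and $w\ne z$ such that $(z,w)$ commutes with $(a,b)$. Choose $\eps>0$ with $\xi\ge2\eps(\delta_a+\delta_b)$, and put
$$\sigma=\eps(\delta_b-\delta_a),\qquad\mu_-=\xi+\eps(\delta_z-\delta_b),\qquad\mu_+=\mu_-+2\sigma=\xi+\sigma+\eps(\delta_z-\delta_a).$$
Since $z\in[a,b]$, we have $\xi\in[\mu_-,\mu_+]$ and $\xi+\sigma\in[\xi,\mu_+]$.

The first relation says that $\delta_y\in[\Phi(\mu_-),\Phi(\mu_+)]$. So the product coupling of $\Phi(\mu_-)$ and $\Phi(\mu_+)$ is concentrated on pairs $(u,v)$ with $y\in[u,v]$, and the two supports can meet only at $y$. By the second relation and (G), an atom of $\Phi(\mu_+)$ at $y$ would give an atom of $\Phi(\xi+\sigma)$ at $y$, contrary to \eqref{rev}. Hence $\Phi(\mu_-)$ and $\Phi(\mu_+)$ are mutually singular.

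However, by commutation the signed measure
$$T=\Phi\big(\mu_\pm+\eps(\delta_w-\delta_z)\big)-\Phi(\mu_\pm)$$
is the same for both signs. It is nonzero and has total mass zero. Its negative part is therefore a nonzero measure dominated by both $\Phi(\mu_-)$ and $\Phi(\mu_+)$, a contradiction.
\end{proof}

\begin{lemma}\label{push}
If $\Phi(\delta_x)=\delta_{\psi(x)}$ for all $x\in X$, then $\psi$ is an isometry onto $Y$ and $\Phi=\psi_\#$. This holds for intervals as well.
\end{lemma}

\begin{proof}
The map $\psi$ preserves distances, so we may regard $X$ as a closed subset of $Y$. We must show that $\Phi(\mu)=\mu$. Gaps of $X$ are gaps of $Y$, because a further point between $u$ and $u'$ would give two elements of $[\delta_u,\delta_{u'}]$ at the same distance from $\delta_u$.

Consider an increment
\begin{equation}\label{inc}
\Phi(\eta+m\delta_{u'})-\Phi(\eta+m\delta_u)
\end{equation}
with $\eta$ finitely supported. By \eqref{near}, it does not change if we move the atoms of $\eta$, one at a time, to nearest points of a given chain from $u$ to $u'$. After this replacement both arguments of $\Phi$ lie in $[\delta_u,\delta_{u'}]$. So \eqref{inc} is concentrated on the segment $[u,u']$ of $Y$.

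Let $\mu$ be finitely supported on a chain $C$, and let $\eps>0$. We can pass from a Dirac mass on $C$ to $\mu$ by finitely many moves in $C$ that are gaps or have length at most $\eps$. Summing the increments shows that $\Phi(\mu)$ is concentrated within distance $\eps$ of $C$. Hence it is concentrated on $C$.

Identify $C$ with a subset of $\R$. The functions $z\mapsto\int|z-x|\dd\mu(x)$ and $z\mapsto\int|z-x|\dd\Phi(\mu)(x)$ agree on $C$, where they are distances to fixed Dirac masses. They are affine on the complementary intervals, with slopes $\pm1$ on the unbounded ones, so they agree on $\R$. Taking second derivatives gives $\Phi(\mu)=\mu$.

By the replacement above, every increment \eqref{inc} now equals $m(\delta_{u'}-\delta_u)$. Thus $\Phi$ fixes all finitely supported measures, and so all of $\W_1(X)$. Since $\Phi$ is surjective, $X=Y$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.} By symmetry, assume that $X$ is not an interval. By Lemma \ref{dirac}, Lemma \ref{push} applies to $\Phi^{-1}$, and this proves the first assertion. Over an interval there is a mass-splitting isometry \cite{GTV1}. Two intervals with isometric $1$-Wasserstein spaces have the same length, as this length is the diameter of the Wasserstein space. The remaining assertions follow. \qed

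\begin{remark}\label{R}
The case $q=1$ of \cite[Theorem 1.1]{BSTVf} asserts that, for perfect $X$, the flip $\delta_t\mapsto t\delta_0+(1-t)\delta_1$ applied fibrewise gives an isometry $J$ of $\W_1([0,1]\times X)$, where the product carries the $\ell_1$ metric. Take $0<\varrho(x,x')<1$ and
$$\mu=\tfrac12(\delta_{(0,x)}+\delta_{(1,x')}),\quad\nu=\tfrac12(\delta_{(1,x)}+\delta_{(0,x')}),\quad\zeta=\tfrac12(\delta_{(1/2,x)}+\delta_{(1/2,x')}).$$
Then $J(\mu)=\nu$ and $J(\zeta)=\frac12(\mu+\nu)$. So $d_1(J(\mu),J(\zeta))\le\frac12\varrho(x,x')<\frac12=d_1(\mu,\zeta)$, and $J$ is not an isometry.
\end{remark}

\section{Isometric rigidity of $\W_p(\bG)$: Proof of Theorem \ref{T2}}

We first transfer information from $p=1$ to larger exponents. On a complete separable space $X$ define the pseudometric
$$\widehat\varrho(x,y)=\inf\Big\{\sum_i\varrho(x_{i-1},x_i)^p\ \Big|\ x_0=x,\ x_1,\dots,x_k=y\Big\}.$$
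Let $\widehat X$ be the completion of its metric quotient, and let $j:X\to\widehat X$ be the natural map. Related sums of $p$th powers appear in \cite{BSTVg,S}.

\begin{lemma}\label{hat}
Let $\Phi$ be an isometry of $\W_p(X)$.
\begin{itemize}
\item[(i)] If $\Phi$ fixes all Dirac masses, then $j_\#\Phi(\mu)=j_\#\mu$ for all $\mu$.
\item[(ii)] If $j$ is injective and $\widehat X$ is not an interval, then $\Phi=\psi_\#$ for an isometry $\psi$ of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that $d_1(j_\#\mu,j_\#\nu)=\inf\sum_id_p(\mu_{i-1},\mu_i)^p$, the infimum being over finite sequences from $\mu$ to $\nu$. The inequality $\le$ follows from $\widehat\varrho\le\varrho^p$. For the converse with finitely supported measures, move the pieces of a $\widehat\varrho$-optimal plan one at a time along almost minimizing sequences. Both sides are pseudometrics bounded by $d_p^p$, so the claim extends by density.

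Hence there is an isometry $\widehat\Phi$ of $\W_1(\widehat X)$ with $\widehat\Phi\circ j_\#=j_\#\circ\Phi$, and (i) follows from Lemma \ref{push}. In (ii), $\widehat\Phi$ is a push-forward by Theorem \ref{T1}, and $j_\#$ is injective. So $\Phi$ and $\Phi^{-1}$ preserve Dirac masses, which defines $\psi$. Now apply (i) to $\psi_\#^{-1}\circ\Phi$.
\end{proof}

Let $\bG$ be a Carnot group and $p>1$. By (S), the length distance of $\W_p(\bG,d)$ is the geodesic distance of $\W_p(\bG,d_c)$. Thus every isometry of the former space is an isometry of the latter. From now on we put $c=d_c^p$, and $D(\mu,\nu)$ denotes the optimal transport cost for $c$. We write $\mu g$ for the right translate of $\mu$ by $g$. A function $h$ is \emph{admissible} if it is continuous and $|h|\le C(1+c(e,\cdot))$. We set
$$Qh(x)=\sup_z\big(h(z)-c(x,z)\big)\in(-\infty,\infty].$$
Finally, let $S$ be the set of nonzero multiples of exposed points of the unit ball of $V$. It spans $V$, so $\exp S$ generates $\bG$.

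\begin{lemma}\label{tools}
\begin{itemize}
\item[(i)] For admissible $h$,
$$\sup_\omega\Big(\int h\dd\omega-D(\mu,\omega)\Big)=\int Qh\dd\mu.$$
If $\omega$ is a maximizer, every optimal coupling of $\mu$ and $\omega$ is concentrated on pairs $(x,z)$ where $z$ maximizes $h-c(x,\cdot)$.
\item[(ii)] For $v\in S$ there is $\ell\in V^*$ such that, for $h=\ell\circ\pi$ and every $\mu$, the unique maximizer is $\mu\exp v$.
\item[(iii)] Let $(\mu_t)_{t\in[0,1]}$ be an $L$-Lipschitz curve in $\W_p(\bG,d_c)$ with $\pi_\#\mu_t=\sum_{i=1}^nm_i\delta_{u_i(t)}$. Assume that $m_i>0$ and that the $u_i$ are continuous and pairwise distinct at each time. Then $\mu_1$ is obtained from $\mu_0$, at cost at most $L^p$, by right translating the part over $u_i(0)$ by $\gamma_i(0)^{-1}\gamma_i(1)$, where $\gamma_i$ is any horizontal lift of $u_i$.
\item[(iv)] On $\bG_{\lceil p\rceil}$ the function $c$ is comparable to a metric. Hence for closed $Z\subseteq\bG_{\lceil p\rceil}$, the space $\widehat Z$ is $Z$ with a metric comparable to $c$.
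\end{itemize}
\end{lemma}

\begin{proof}
(i) The inequality $\le$ is clear. For the converse, take a dense sequence $(z_k)$, send each $x$ to the best of $x,z_1,\dots,z_k$, and use monotone convergence. The second statement is the equality case.

(ii) Let $\ell$ expose $v/|v|$ and have dual norm $p|v|^{p-1}$. Then
$$\ell(\pi g)-c(e,g)\le p|v|^{p-1}d_c(e,g)-d_c(e,g)^p\le(p-1)|v|^p.$$
Equality holds exactly when a geodesic from $e$ to $g$ has length $|v|$ and direction $v$ almost everywhere, that is, when $g=\exp v$.

(iii) By continuity, the projection of the random curve in (S) almost surely coincides with one of the $u_i$.

(iv) Put $k=\lceil p\rceil$. The dilations $\Lambda_{t^{1/k}}$ of $\bG_k$ have all exponents at least $1$. By Hebisch and Sikora \cite{HS}, such a group carries a subadditive norm homogeneous for these dilations. Its power with exponent $p/k\le1$ is subadditive and comparable to $c(e,\cdot)$.
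\end{proof}

For a smooth compactly supported probability density $\chi$ with respect to Haar measure, put $h_\chi(x)=\int c(z,x)\chi(z)\dd z$. Being a convolution, $h_\chi$ is smooth. Let $\ell_\chi\in V^*$ be its horizontal differential at $e$, and let $\chi_R=(\Lambda_R)_\#\chi$. As $R\to\infty$,
\begin{equation}\label{blow}
R^{1-p}\big(h_{\chi_R}(x)-h_{\chi_R}(e)\big)=R\big(h_\chi(\Lambda_{1/R}x)-h_\chi(e)\big)\longrightarrow\ell_\chi(\pi x).
\end{equation}
By the triangle inequality, these functions are bounded in modulus by $C(1+c(e,x))$ for $R\ge1$.

\begin{lemma}\label{lin}
Every $\ell\in V^*$ is of the form $\ell_\chi$.
\end{lemma}

\begin{proof}
The functionals $\ell_\chi$ form a convex cone, since $\ell_{\chi_R}=R^{p-1}\ell_\chi$. If this cone were proper, there would be $v\ne0$ with $\ell_\chi(v)\ge0$ for all $\chi$. Applying this to left translates of $\chi$, we would find that $t\mapsto h_\chi(\exp tv)$ is nondecreasing on $\R$. But it tends to $+\infty$ as $t\to-\infty$.
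\end{proof}

The next lemma is a classical Tauberian statement. We include the short proof.

\begin{lemma}\label{wiener}
Let $h$ be continuous on $\R^n$ with $|h(u)|\le C(1+|u|)^p$, and let $\sigma$ be a complex measure with finite $p$th moment. If $h*\sigma=0$, then $\widehat\sigma$ vanishes on the support of the distribution $\widehat h$.
\end{lemma}

\begin{proof}
After modulation, it suffices to show that $\widehat\sigma(0)=1$ implies $0\notin\supp\widehat h$. Take a Schwartz function $\phi$ with $\widehat\phi=1$ near $0$, and put $\phi_R=R^{-n}\phi(\cdot/R)$ and $k=\phi_R-\phi_R*\sigma$. By dominated convergence, $\int|k(u)|(1+|u|/R)^p\dd u<1$ for large $R$. Convolution with $k$ is then a strict contraction for the norm $\sup|f(u)|(1+|u|/R)^{-p}$. If $\varphi$ is a Schwartz function and $\widehat\phi_R=1$ on $\supp\widehat\varphi$, then $f=h*\varphi$ satisfies $f=f*k$. So $f=0$.
\end{proof}

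\begin{lemma}\label{split}
Let $N$ be a homogeneous norm on a Carnot group, and let $w\in V$ be central with $|w|=1$. Suppose that $t\mapsto N(z\exp tw)^2$ is a polynomial for every $z$. Then there is a continuous homomorphism $A$ to $\R$ with $A(\exp w)=1$ and $N(z\exp tw)^2=t^2+N(z)^2$ for $z\in\ker A$. In particular, the group splits off a line.
\end{lemma}

\begin{proof}
Since $N(z\exp tw)-|t|$ is bounded, the polynomial has the form $t^2+2A(z)t+N(z)^2$, with $A$ continuous. We have $\pm A(z)=\lim_{t\to\infty}\big(N(z\exp(\pm tw))-t\big)$. As $w$ is central, both $A$ and $-A$ are subadditive. So $A$ is a homomorphism, and the group is the direct product of $\exp(\R w)$ and $\ker A$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.} The case $p=1$ follows from Theorem \ref{T1}, as $\bG$ is unbounded. If $p=2$ and $\bG$ splits off a line, reflect the real coordinate of each measure in its mean, as in \cite{K,CGKS}. This involution preserves the cost of every coupling. It fixes the Dirac masses and is not the identity, so rigidity fails. It remains to prove that, for $p>1$, this is the only obstruction.

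\step1 \emph{Every isometry $\Phi$ of $\W_p(\bG)$ maps the set of Dirac masses onto itself.}

Put $\xi_y=\Phi^{-1}(\delta_y)$ and $\cE=\{\xi_y\mid y\in\bG\}$, which is an isometric copy of $\bG$. Let $h$ be either $\eps c(a,\cdot)$ with $0<\eps<1$, or $\ell\circ\pi$ with $\ell\in V^*$. We claim that
\begin{equation}\label{max}
\text{for }\xi\in\cE,\text{ the function }F(\omega)=\int h\dd\omega-D(\xi,\omega)\text{ has a maximizer in }\cE.
\end{equation}
The function $\nu\mapsto\int c(a,\cdot)\dd\Phi^{-1}(\nu)=D(\Phi(\delta_a),\nu)$ is convex. By \eqref{blow} and Lemma \ref{lin}, so is $\nu\mapsto\int\ell\circ\pi\dd\Phi^{-1}(\nu)$. Since $D(\Phi(\xi),\cdot)$ is affine, $F\circ\Phi^{-1}$ is convex and continuous. Its supremum therefore equals its supremum over Dirac masses. This is attained because $F$ tends to $-\infty$ at infinity and $\cE$ is proper.

By \eqref{max} and Lemma \ref{tools}(ii), $\cE$ is invariant under right translations. For $\xi\in\cE$, the map $g\mapsto\xi g$ from $\bG$ to $\cE$ is continuous and proper. It is injective, because the powers of any $g\ne e$ leave every compact set. By invariance of domain it is onto, so $\cE=\xi\bG$.

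Next we show that $\pi_\#\xi$ is a Dirac mass for $\xi\in\cE$. Given $\ell\in V^*$, choose $\chi^\pm$ with $\ell_{\chi^\pm}=\pm\ell$, and put
$$\omega_R=\tfrac12(\chi_R^++\chi_R^-),\qquad F_R(\mu)=R^{1-p}\big(D(\omega_R,\mu)-D(\omega_R,\delta_e)\big).$$
Write $\mu$ as the average of two probability measures $\mu^\pm$, and couple $\chi_R^\pm$ independently with $\mu^\pm$. Then \eqref{blow} yields
$$\limsup_{R\to\infty}F_R(\mu)\le\frac12\int\ell\circ\pi\dd(\mu^+-\mu^-).$$
So the upper limit is at most $0$, and it is negative unless $\ell\circ\pi$ is constant $\mu$-almost everywhere. On the other hand, for $\alpha=\Phi(\delta_e)$ the product coupling gives
$$D(\omega_R,\delta_e)=D(\Phi(\omega_R),\alpha)\le\int D(\omega_R,\xi_y)\dd\alpha(y),$$
that is, $\int F_R(\xi_y)\dd\alpha(y)\ge0$. For $R\geq 1$ the integrand is at most $C(1+D(\delta_e,\xi_y))$, which is $\alpha$-integrable. By Fatou's lemma, $\ell\circ\pi$ is constant $\xi_y$-almost everywhere for $\alpha$-almost every $y$. Letting $\ell$ run through a basis, we find one element of $\cE$ with Dirac projection. All the others are its right translates.

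Fix $\xi=\xi_y$ and $a\in\supp\xi$, and let $\xi'\in\cE$ be a maximizer in \eqref{max} for $h=\eps c(a,\cdot)$. Join $\xi$ to $\xi'$ by a geodesic in $\cE$. By Lemma \ref{tools}(iii), some right translation $x\mapsto xg$ is an optimal transport from $\xi$ to $\xi'$. By Lemma \ref{tools}(i) and continuity, $xg$ maximizes $\eps c(a,\cdot)-c(x,\cdot)$ for every $x\in\supp\xi$. Taking $x=a$ gives $g=e$. Letting $\eps\to1$, we obtain
\begin{equation}\label{tri}
c(a,z)\le c(a,x)+c(x,z)\qquad(a,x\in\supp\xi,\ z\in\bG).
\end{equation}

For any $\mu$, consider the metrically defined set
$$\cN(\mu)=\Big\{\nu\ \Big|\ \sup_\omega\big(D(\mu,\omega)-D(\nu,\omega)\big)<\infty\Big\}.$$
By \eqref{tri}, $|D(\xi,\cdot)-D(\delta_a,\cdot)|\le D(\xi,\delta_a)$. Hence $\xi\in\cN(\xi)=\cN(\delta_a)$ and $\Phi(\cN(\delta_a))=\cN(\delta_y)$. Let $Z$ be the closure of the set of those $g$ for which $q(g)=\sup_z(c(e,z)-c(g,z))$ is finite. By Lemma \ref{tools}(i), the closure of $\cN(\delta_a)$ is $\W_p(aZ)$. Thus $\xi\in\W_p(aZ)$, and $\Phi$ maps $\W_p(aZ)$ onto $\W_p(yZ)$.

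If $q(g)<\infty$, then $c(e,g^n)\le nq(g)$ by induction. If $\log g$ has a nonzero component in $V_i$, then $c(e,g^n)$ grows at least like $n^{p/i}$. Therefore $Z\subseteq\bG_{\lceil p\rceil}$. Being dilation invariant, $Z$ is a point or unbounded. By Lemmas \ref{tools}(iv) and \ref{hat}(ii), $\Phi$ is a push-forward on $\W_p(aZ)$. So $\xi$ is a Dirac mass, and $\cE=\xi\bG$ is the set of all Dirac masses.

\step2 \emph{Invariant functions.}

By Step 1, rigidity is equivalent to the triviality of the group $\Gamma$ of isometries of $\W_p(\bG,d)$ that fix every Dirac mass. Let $\cI$ be the vector space of admissible $h$ such that $\int h\dd\Phi(\mu)=\int h\dd\mu$ for all $\Phi\in\Gamma$ and all $\mu$. It contains the constants and the functions $d(z,\cdot)^p$ and $c(z,\cdot)$, whose integrals are the potentials used in \cite{GTV2}. It is closed under dominated pointwise convergence to continuous functions. It contains every $h_\chi$, and hence every $\ell\circ\pi$.

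Left translations and dilations normalize $\Gamma$. By Lemma \ref{tools}(ii), right translations commute with $\Gamma$. So $\cI$ is invariant under all three. By Lemma \ref{tools}(i),
\begin{equation}\label{Q}
h\in\cI,\quad Qh\text{ admissible}\quad\Longrightarrow\quad Qh\in\cI.
\end{equation}

Call a nonempty closed set $Z$ \emph{invariant} if $\Gamma$ preserves $\W_p(Z)$. Nonempty zero sets of nonnegative elements of $\cI$ are invariant. If $Z$ is invariant, then $d_c(\cdot,Z)^p\in\cI$, because its $\mu$-integral is the infimum of $D(\mu,\cdot)$ over $\W_p(Z)$.

We claim that $\bG_2$ is invariant. Fix $\chi$ and a Euclidean norm $|\cdot|_0$ on $V^*$, and consider the finite convex function $h^*(\ell)=\max_x(\ell(\pi x)-h_\chi(x))$. For large $K$, the maximum of $h^*(\ell)-K|\ell|_0^2$ over the closed unit ball is attained at an interior point $\ell_0$. So there is $u_0\in V$ such that, near $\ell_0$,
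$$h^*(\ell)\le h^*(\ell_0)+(\ell-\ell_0)(u_0)+K|\ell-\ell_0|_0^2.$$
Hence $h_0=h_\chi-\ell_0\circ\pi+h^*(\ell_0)\in\cI$ satisfies $h_0(x)\ge(\ell-\ell_0)(\pi x-u_0)-K|\ell-\ell_0|_0^2$ for these $\ell$. Also, $h_0$ vanishes somewhere. After optimizing in $\ell$ and applying a left translation, we have a smooth $h_0\in\cI$ and $\kappa>0$ with
$$h_0(e)=0,\qquad h_0(x)\ge\kappa\min\{|\pi x|^2,1\}.$$
The differential of $h_0$ vanishes at $e$, so $h_0(\Lambda_tx)=O(t^4)$ as $t\to0$, locally uniformly on $\bG_2$. For compactly supported $\mu\in\W_p(\bG_2)$ and $\Phi\in\Gamma$, Fatou's lemma gives
$$\kappa\int|\pi x|^2\dd\Phi(\mu)\le\liminf_{t\to0}t^{-2}\int h_0(\Lambda_tx)\dd\mu=0.$$
The claim follows by density. In particular, $x\mapsto|\pi x|^p$ belongs to $\cI$.

Now let $\Xi$ be the set of $\ell\in V^*$ such that $(\ell\circ\pi)_\#\Phi(\mu)=(\ell\circ\pi)_\#\mu$ for all $\Phi\in\Gamma$ and all $\mu$. Put $H=\bigcap_{\ell\in\Xi}\ker\ell$. If $\ell\notin\Xi$, then by dilation invariance some $\sigma=\pi_\#(\Phi(\mu)-\mu)$ has $\widehat\sigma(\pm\ell)\ne0$. If $h\circ\pi\in\cI$, then $\sigma$ annihilates all translates of $h$. By Lemma \ref{wiener}, $\widehat h$ is supported in $\Xi$. Since $\widehat h$ has finite order, it is annihilated by a power of $\ell\mapsto\ell(w)$ for each $w\in H$. Therefore
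\begin{equation}\label{poly}
h\circ\pi\in\cI,\quad u\in V,\quad w\in H\quad\Longrightarrow\quad t\mapsto h(u+tw)\text{ is a polynomial.}
\end{equation}

\step3 \emph{If $H=\{0\}$, then $\Gamma$ is trivial.}

Let $\Phi\in\Gamma$, and choose a basis $(\ell_k)$ of $V^*$ in $\Xi$. For finitely supported $\mu$, the set
$$Z=\{x\mid\ell_k(\pi x)\in\ell_k(\pi(\supp\mu))\text{ for all }k\}$$
is invariant. It is a finite union of cosets of $\bG_2$, and these stay at positive distance from each other in $\widehat Z$. Lemma \ref{hat}(i) gives $\pi_\#\Phi(\mu)=\pi_\#\mu$.

Fix positive weights $m_1,\dots,m_n$ with sum $1$. For $\mathbf x=(x_1,\dots,x_n)$ with distinct projections, we can thus write
$$\Phi\Big(\sum_im_i\delta_{x_i}\Big)=\sum_im_i\,\lambda_i(\mathbf x)\,x_i,\qquad\lambda_i(\mathbf x)\in\W_p(\bG_2).$$
Join $\mathbf x$ to a nearby $\mathbf x'$ by geodesics, and apply Lemma \ref{tools}(iii) to the image curve. The $i$th part is right translated by $x_i^{-1}x_i'$, so $\lambda_i$ is locally constant. In particular, it is constant along $(\Lambda_tx_1,\dots,\Lambda_tx_n)$ for $0<t\le1$. Letting $t\to0$ gives $\delta_e=\Phi(\delta_e)=\sum_im_i\lambda_i(\mathbf x)$. Hence $\lambda_i(\mathbf x)=\delta_e$, and $\Phi$ fixes a dense set of measures.

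\step4 \emph{If $H\ne\{0\}$, then $p=2$ and $\bG$ splits off a line.}

Take $w\in H$ with $|w|=1$. By \eqref{poly}, $|u+tw|^p$ is a polynomial in $t$. The case $u=0$ shows that $p$ is an even integer. Suppose that $p\ge4$, and let $P(u)$ be the coefficient of $t^{p-2}$. It is a linear combination of translates of $|\cdot|^p$, so it is locally Lipschitz and $P\circ\pi\in\cI$. It is homogeneous of degree $2$, and $P(tw)=\binom p2t^2$. By \eqref{Q} and \eqref{poly},
$$t\mapsto\sup_{u\in V}\big(P(tw+u)-P(tw)-|u|^p\big)$$
is a polynomial. For large $|t|$ it is comparable to $|t|^{p/(p-1)}$. The lower bound comes from $u\in\R w$, and the upper bound from $|P(tw+u)-P(tw)|\le C|u|(|t|+|u|)$. As $1<p/(p-1)<2$, this is impossible. So $p=2$.

We show that $H$ is central. By Lemmas \ref{tools}(iv) and \ref{hat}(i), $\Gamma$ acts trivially on $\W_2(\bG_2)$. So $\bG_3$ is invariant, and $h=d_c(\cdot,\bG_3)^2\in\cI$. In exponential coordinates $h=h(x_1,x_2)$ depends only on the first two layers. For $u\in V$, as $R\to\infty$,
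$$R^{-1}h\big(\exp(-Ru)\,x\exp(Ru)\big)=h\big(R^{-1/2}x_1,\,R^{-1}x_2+[x_1,u]\big)\longrightarrow h(0,[x_1,u]),$$
and the convergence is dominated. The limit is an element of $\cI$ that depends only on $\pi x$. At $x_1=tw$ it equals $|t|\,h(0,[w,u])$. So \eqref{poly} forces $[w,u]=0$, and $w$ is central.

Repeated application of Lemma \ref{split} to $(V,|\cdot|)$ gives a decomposition $V=H\oplus V'$ with $|v+v'|^2=|v|^2+|v'|^2$ for $v\in H$ and $v'\in V'$. Consequently, $(\bG,d_c)$ is the $\ell_2$ product of $\exp H$ and the Carnot group generated by $V'$. The set $\exp H$ is invariant, being the intersection of the invariant sets $\pi^{-1}(H)$ and $\{x\mid c(e,x)=|\pi x|^2\}$.

Let $\Theta$ be the projection onto the factor $\exp H$. Then $\Theta_\#\mu$ is the unique minimizer of $D(\mu,\cdot)$ on $\W_2(\exp H)$, so $\Theta_\#$ commutes with $\Gamma$. Hence $x\mapsto N(z\,\Theta(x))^2$ belongs to $\cI$ for each $z\in\bG$, and it depends only on $\pi x$. By \eqref{poly}, $t\mapsto N(z\exp tw)^2$ is a polynomial. Lemma \ref{split} shows that $(\bG,d)$ splits off a line. This completes the proof. \qed

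\medskip
We end with a by-product of Lemma \ref{hat}. It includes graph metrics \cite{KT} and compact subsets of the line with empty interior \cite{S}. Since a generic compact metric space is totally disconnected \cite{R}, it also gives an explicit residual class for the generic rigidity theorem of \cite{BSTVg}.

\begin{corollary}
If $X$ is compact and totally disconnected, or countable and uniformly discrete, then $\W_p(X)$ is isometrically rigid for every $1\le p<\infty$.
\end{corollary}

\begin{proof}
In both cases any two points are separated by a partition of $X$ into two sets at positive distance, so $j$ is injective. In the first case $\widehat X$ is homeomorphic to $X$, and in the second it is uniformly discrete. Thus it is not an interval, and Lemma \ref{hat}(ii) applies.
\end{proof}

\end{document}
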